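\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\ms}{\mathbf H}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}

\title[Sharp regularity of maps into Teichm\"uller space]{Sharp Regularity of Harmonic Maps and Heat Flows into Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun proved that a harmonic map from a smooth Riemannian domain to the Weil--Petersson completion of Teichm\"uller space has its image in a single stratum. We find the exact regularity of the domain metric for which this is true. Let $\omega$ be a concave modulus of continuity bounded by a positive power. In dimensions $n\ge3$, the statement holds for all metrics with modulus $\omega$ if and only if $\int_0 ds/\omega(s)=\infty$. Thus it holds for Lipschitz and log-Lipschitz metrics, and fails in every H\"older class of exponent less than one. We also extend Sun's theorem to the harmonic map heat flow. On a closed manifold, the flow from any equivariant $L^2$ map enters one stratum immediately and stays smooth there for all time.
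\end{abstract}

\maketitle

\section{Introduction}

With the Weil--Petersson metric, Teichm\"uller space $\T$ is a negatively curved K\"ahler manifold on which the mapping class group acts by isometries. It would be an ideal target for harmonic maps if it were complete. Its completion $\Tb$ is an NPC (complete CAT(0)) space that is not locally compact, and it is stratified by Teichm\"uller spaces of nodal surfaces. By work of Daskalopoulos--Wentworth, Wolpert and Yamada \cite{DW,W2,Y}, the interior of a geodesic never passes from one stratum to another.

Daskalopoulos and Mese \cite{DM} proved that a harmonic map into $\Tb$ lies locally in one stratum away from a set of codimension two, and deduced the holomorphic rigidity of Teichm\"uller space. Sun \cite{Sun} then showed that, for a smooth domain metric, this exceptional set is empty.

Sun's theorem says that the length of a curve, composed with the map, is either positive or identically zero. This resembles the strong maximum principle, so one might expect it to need no regularity of the domain metric. We show that it does, and we locate the threshold.

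A \emph{modulus} is an increasing concave function $\omega$ on $[0,\infty)$ with $\omega(s)=O(s^\gamma)$ as $s\to0$, for some $\gamma\in(0,1)$. A metric $g$ \emph{has modulus $\omega$} if locally $|g_{ij}(x)-g_{ij}(y)|\le C\omega(|x-y|)$. The Osgood condition is
\begin{equation}\label{osgood}
\int_0^1\frac{ds}{\omega(s)}=\infty .
\end{equation}
Our main result consists of the next two theorems.

\begin{theorem}\label{main}
Let $\omega$ be a modulus satisfying \eqref{osgood}, and let $\Omega$ be a connected manifold whose metric has modulus $\omega$. Then every harmonic map $u:\Omega\to\Tb$ has its image in a single stratum.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus for which \eqref{osgood} fails, and let $n\ge3$ and $\dim\T>0$. There are a metric with modulus $\omega$ on $(-1,1)^n$ and a harmonic map $u:(-1,1)^n\to\Tb$ whose image meets two strata. The map is nonconstant, and it sends an open set to a maximally noded surface.
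\end{theorem}

For example, Theorem \ref{main} covers moduli equal to $s\log(1/s)$ near $0$, while Theorem \ref{sharp} covers $s\log^{1+\epsilon}(1/s)$ and $s^\gamma$. The restriction $n\ge3$ is needed, since on a surface isothermal coordinates reduce a H\"older metric to a flat one.

We next turn to the heat flow, for smooth domain metrics. Mayer \cite{May} constructed it for NPC targets as the gradient flow of the energy. Its Lipschitz regularity was established by Lin--Segatti--Sire--Wang \cite{LSSW} and Zhang--Zhu \cite{ZZ}. Locally, by a \emph{heat flow} we mean a limit of smooth $\T$-valued solutions (see Section \ref{concepts}). Harmonic maps are the time-independent examples.

\begin{theorem}\label{slice}
Let $\Omega$ be a connected smooth Riemannian manifold and $u:\Omega\times(0,T]\to\Tb$ a heat flow. For each $t$, the set $u(\Omega,t)$ lies in a single stratum.
\end{theorem}

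The stratum can depend on $t$. To see this, compose a geodesic issuing from a boundary point with a small local caloric function that is zero up to some time and positive afterwards. On a closed manifold no such change occurs, and the long-time existence theorem of Eells and Sampson \cite{ES} holds in spite of the incompleteness. Let $\ell_\alpha$ be the length function of a curve $\alpha$, and $\T(\sigma)$ the stratum where exactly the curves in $\sigma$ are pinched.

\begin{theorem}\label{global}
Let $M$ be a closed connected smooth Riemannian manifold, and fix a homomorphism from $\pi_1(M)$ to the mapping class group.
\begin{itemize}
\item[(a)] The classical heat flow starting from a smooth equivariant map $\widetilde M\to\T$ exists in $\T$ for all time.
\item[(b)] Let $u_0:\widetilde M\to\Tb$ be equivariant and locally $L^2$, and put $\sigma=\{\alpha:\ell_\alpha\circ u_0=0\text{ a.e.}\}$. Then Mayer's flow from $u_0$ is, for all $t>0$, a smooth solution with values in $\T(\sigma)$.
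\end{itemize}
\end{theorem}

The positive results rest on the following criterion, which does not need \eqref{osgood}. Write $Q_r(\zeta)=B_r(x)\times(t-r^2,t]$ for $\zeta=(x,t)$.

\begin{theorem}\label{key}
Let $u$ be a heat flow, or a harmonic map for a metric with any modulus, on an $n$-dimensional domain. Put $\nu=1/(2n+6)$. Suppose that for some $R>0$,
\begin{equation}\label{slow}
\sup_{Q_r(\zeta)}\ell_\alpha^{1/2}\circ u\ge\exp(-r^{-\nu})\qquad\text{for all }\zeta\in Q_R(\zeta_0),\ 0<r\le R .
\end{equation}
Then $\ell_\alpha(u(\zeta_0))>0$.
\end{theorem}

We do not treat heat flows for nonsmooth metrics, moduli that are not bounded by a power, or singular domains such as polyhedra and RCD spaces.

\subsection{Outline of this paper}
Section \ref{prelim} collects facts about length functions and harmonic maps. Section \ref{sec:key} proves Theorem \ref{key}. The idea of trapping the map, scale by scale, in a convex set that misses the boundary comes from \cite{Sun} and goes back to Gromov--Schoen \cite{GS}. We use sublevel sets of a length function and a growth lemma in the style of Landis \cite{La}, and we take no blow-ups.

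Sections \ref{sec:ell} and \ref{sec:par} verify \eqref{slow} for harmonic maps and heat flows. They use frequency functions in the tradition of Garofalo--Lin \cite{GL}, with the weights of Kukavica \cite{Ku} and Poon \cite{Po}. For linear equations, Jeznach \cite{Je} obtained unique continuation under an Osgood condition by smoothing the coefficients at a scale set by the frequency. We borrow that idea.

Section \ref{sec:ex} and the appendices prove Theorem \ref{sharp}. One ingredient is a version of the Pli\'s--Miller--Mandache example \cite{Pl,Mi,Man} for linear equations. That example alone does not suffice, because it changes sign and no geodesic passes through a maximally noded surface. We use infinitely many copies of it, placed along more and more twisted directions.

\subsection{Main Concepts}\label{concepts}
\begin{itemize}
\item A \emph{harmonic map} is a continuous, locally energy minimizing map.
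\item A \emph{heat flow} is a continuous map $u$ such that every point $\zeta$ has a cylinder $Q_r(\zeta)$ on which $u$ is a uniform limit of smooth solutions $u_k:Q_r(\zeta)\to\T$ of $\partial_tu_k=\tau(u_k)$. Here $\tau$ is the tension field.
\item A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves. The underlying surface may be disconnected, in which case $\T$ is a product.
\end{itemize}
We normalize moduli so that $\omega(s)\ge s$ on $[0,1]$.

\section{Preliminaries}\label{prelim}

\subsection{Model Space}
Let $\ms=\{(\rho,\phi):\rho>0\}$ with the metric $d\rho^2+\rho^6d\phi^2$. Its completion is NPC. The space $\ms$ is exhausted by compact convex sets, namely $\ms[\rho_0]\cap\{\rho\le1/\rho_0\}$ in the notation of \cite[Section 2.2]{Sun}.

\subsection{Length Functions}
We use the following facts from \cite{W1,W2,W3}. The estimates in (W3) are stated in \cite[Sections 1.2, 1.3]{W3}.
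\begin{itemize}
\item[(W1)] The closure of $\T(\sigma)$ is convex. It is the completed Teichm\"uller space of the surface cut along $\sigma$. Each $\ell_\alpha$ extends continuously to a map $\Tb\to[0,\infty]$, which is infinite on $\T(\sigma)$ exactly when $\alpha$ crosses $\sigma$.
\item[(W2)] The functions $\ell_\alpha$ and $\ell_\alpha^{1/2}$ are convex. The total length of a filling family is proper, so $\T$ is exhausted by compact convex sets.
\item[(W3)] Put $f=\ell_\alpha^{1/2}$ and $\vartheta=\langle J\operatorname{grad}f,\cdot\rangle$. The distance to $\{f=0\}$ is at most $\sqrt{2\pi}f$. On $\T\cap\{f\le1\}$ we have, with uniform constants, $|df|=|\vartheta|\le C$ and
\begin{equation}\label{hess}
\nabla df=\frac3f\,\vartheta\otimes\vartheta+O(f^3),\qquad
\nabla\vartheta=-\frac3f\,\vartheta\otimes df+O(f^3).
\end{equation}
The second formula follows from the first because $J$ is parallel.
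\end{itemize}

\begin{lemma}\label{grad}
Let $P\in\T(\sigma)$, $\alpha\in\sigma$ and $f=\ell_\alpha^{1/2}$. There are a closed ball $W$ centered at $P$ and a curve $\beta$ crossing $\alpha$ such that $f\le1$ on $W$ and
\begin{equation}\label{gradbeta}
|\nabla\log\ell_\beta|\le Cf^{-2}\quad\text{on }W\cap\T .
\end{equation}
Consequently there is a constant $C_0$ such that, for $p,q\in W$ with $f(p)>0$ and $d(p,q)\le f(p)/C_0$,
\begin{equation}\label{move}
\ell_\beta(p)\le\ell_\beta(q)\exp\big(C_0\,d(p,q)/f(p)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By (W3), the functions $\min(\ell^{1/2},1)$ are Lipschitz with a constant independent of the curve. So on a small ball $W$, the curves outside $\sigma$ have lengths bounded below. Choose $\beta$ crossing $\alpha$ and disjoint from the rest of $\sigma$. By the collar lemma, the geodesic $\beta$ avoids the cusp regions and the collars of $\sigma\setminus\{\alpha\}$. Hence the injectivity radius along $\beta$ is at least $c\ell_\alpha$.

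A harmonic Beltrami differential $\mu$ therefore satisfies $|\mu|\le C\ell_\alpha^{-1}\|\mu\|_{wp}$ on $\beta$, by the mean value inequality. The variation of the hyperbolic metric in the direction $\mu$ has pointwise norm $C|\mu|$, so $|d\ell_\beta(\mu)|\le C\int_\beta|\mu|\,ds$. This proves \eqref{gradbeta}.

For large $C_0$ we have $f\ge f(p)/2$ on the segment $[p,q]$. Integration gives \eqref{move} on $W\cap\T$, and continuity gives it on $W$.
\end{proof}

The sets $\mathcal K_s=W\cap\{\ell_\beta\le s\}$ are closed, convex and disjoint from $\{f=0\}$. They increase with $s$, and their union is dense in $W$. By Dini's theorem, $d(\cdot,\mathcal K_s)\to0$ uniformly on compact subsets of $W$ as $s\to\infty$.

\subsection{Harmonic Maps to NPC Spaces}
In coordinates, put $A=\sqrt{\det g}\,g^{-1}$. For a Sobolev map $v$ into an NPC space, let $S_v$ be its pullback tensor \cite{KS}. Put
\[
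|dv|^2=\operatorname{tr}S_v,\qquad e=A^{ij}(S_v)_{ij},\qquad E_A(v)=\int e\,dx .
\]
The following facts come from \cite[Chapters 1, 2]{KS} and \cite[Section 2]{GS}. They rest on inequalities between pullback tensors, so the proofs of the first two apply to any continuous $A$.
\begin{itemize}
\item[(H1)] The energy is lower semicontinuous and does not increase under composition with $1$-Lipschitz maps. The Dirichlet problem has a unique solution $v$, and every competitor $v'$ satisfies $\int|\nabla d(v,v')|^2\le C(E_A(v')-E_A(v))$. In particular, $v$ stays in any closed convex set containing its boundary values.
\item[(H2)] If $v,v'$ are harmonic, then $d^2(v,v')$ is weakly subharmonic. In particular, harmonic maps minimize energy globally. Also $\dv(A\nabla d^2(v,p))\ge2e$ for every point $p$.
\item[(H3)] If $A$ is constant and $v$ is harmonic, then $e$ is subharmonic and the stress tensor $\mathsf T^i_k=2A^{ij}(S_v)_{jk}-e\,\delta^i_k$ is weakly divergence free.
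\end{itemize}

\begin{lemma}\label{freeze}
Let $B$ be a ball of radius $s$ on which $|A-A_0|\le\epsilon$, where $A_0$ is constant. Let $v'$ be the $A_0$-harmonic map with the boundary values of $v$. Suppose $E_A(v)\le E_A(v')+\int F\,d(v,v')$ with $F\in L^2(B)$. Then
\[
\|S_v-S_{v'}\|_{L^1}\le C\epsilon\|dv\|_{L^2}^2+Cs\|F\|_{L^2}\|dv\|_{L^2},
\]
where $C$ depends only on $n$ and the ellipticity.
\end{lemma}

\begin{proof}
Let $X=E_{A_0}(v)-E_{A_0}(v')\ge0$. The midpoint map $m$ of $v$ and $v'$ satisfies $|\partial_\xi m|\le\frac12(|\partial_\xi v|+|\partial_\xi v'|)$ in each direction $\xi$. Square this, average over the $A_0$-unit sphere, and use $E_{A_0}(m)\ge E_{A_0}(v')$. We find that the average of $\int(|\partial_\xi v|-|\partial_\xi v'|)^2$ is at most $CX$. By Cauchy--Schwarz,
\[
\|S_v-S_{v'}\|_{L^1}\le CX^{1/2}\|dv\|_{L^2}.
\]
By (H1) and the Poincar\'e inequality, $\|d(v,v')\|_{L^2}\le CsX^{1/2}$. The hypothesis gives
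\[
X\le C\epsilon\|S_v-S_{v'}\|_{L^1}+\|F\|_{L^2}\|d(v,v')\|_{L^2}.
\]
Hence $X^{1/2}\le C\epsilon\|dv\|_{L^2}+Cs\|F\|_{L^2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lip}
If $A$ has a modulus $\omega$, then energy minimizers are locally Lipschitz. The bound depends only on the ellipticity and modulus of $A$, the diameter of the image, and the distance to the boundary.
\end{lemma}

\begin{proof}
By (H2), the energy is bounded on interior balls. Normalize $A(x)=\Id$ by a linear change of variables, and let $m(s)$ be the mean of $|dv|^2$ on $B_s(x)$. Lemma \ref{freeze} with $F=0$ and the subharmonicity in (H3) give $m(s/2)\le(1+C\omega(s))m(s)$. Since $\sum_j\omega(2^{-j})<\infty$, the function $m$ is bounded.
\end{proof}

\subsection{Approximation by Maps into $\T$}\label{approx}
Let $u$ be harmonic near a closed ball $B$, with values in $\Tb$. Project $u$ to the $k$th set of the exhaustion in (W2), and let $u_k$ solve the Dirichlet problem with the projected boundary values. By (H1), $u_k$ maps into a compact subset of $\T$, so it is a weak solution of the harmonic map system. By Dini's theorem and (H2), $u_k\to u$ uniformly. By Lemma \ref{lip}, $|du_k|$ is locally bounded independently of $k$.

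For a heat flow, approximations $u_k$ exist by definition. We have $(\Delta-\partial_t)d^2(u_k,p)\ge2|du_k|^2$ for $p\in\T$. Together with the Bochner inequalities for $|du_k|^2$ and $|\partial_tu_k|^2$, this bounds both quantities on smaller cylinders, independently of $k$.

In both cases, if $\varphi$ is convex and Lipschitz on a ball containing the image of $u$ in its interior, then
\begin{equation}\label{subsol}
\varphi\circ u\ \text{ is a weak subsolution of }\ \partial_t-\Delta_g .
\end{equation}
Indeed, this holds for $u_k$ by the chain rule, after smoothing $\varphi$ as in \cite{GW}, and it passes to the limit.

\section{Maps that Decay Slowly}\label{sec:key}

We use two standard estimates \cite{Tr} for a continuous subsolution $h\ge0$ on $Q_{4r}(\zeta)$, where $\zeta=(x,t)$. With $m=\sup_{Q_{4r}(\zeta)}h$,
\begin{align}
h(\zeta)&\le Cr^{-n-2}\int_{Q_r(\zeta)}h,\label{mv}\\
m-h(\zeta)&\ge cr^{-n-2}\int_{Q_{2r}(x,t-5r^2)}(m-h).\label{wh}
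\end{align}

\begin{proof}[Proof of Theorem \ref{key}]
Suppose that $\ell_\alpha(P)=0$, where $P=u(\zeta_0)$. Take $W$ and $\beta$ from Lemma \ref{grad}, and decrease $R$ so that $u(Q_{2R}(\zeta_0))$ lies in the interior of $W$. Cylinders without a named center are centered at $\zeta_0$. For small $r$, put
\[
\lambda(r)=\exp(-r^{-\nu}),\qquad G_r=\{f\circ u>\lambda(r)/2\}.
\]

\emph{Step 1. For every $\zeta\in Q_R$ we have $|G_r\cap Q_{2r}(\zeta)|\ge cr^{(n+2)\nu}r^{n+2}$.}

Let $k=\lceil r^{-\nu}\rceil+1$ and $h=(f\circ u-\lambda(r)/2)_+\le1$. If the measure in question were less than $c'(r/k)^{n+2}$, with $c'$ small, then \eqref{mv} would give
\[
h(\zeta')\le e^{-1}\sup_{Q_{r/k}(\zeta')}h\qquad\text{whenever }Q_{r/k}(\zeta')\subset Q_{2r}(\zeta).
\]
After $k$ iterations, $h\le e^{-k}<\lambda(r)/2$ on $Q_r(\zeta)$. This contradicts \eqref{slow}.

\emph{Step 2. Let $s\le R$, and let $0\le h\le1$ be a subsolution on $Q_s$ that vanishes on $G_r$. Then $h\le\lambda(r/2)^3$ on $Q_{s-C_1\sqrt r}$.}

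By Step 1 and \eqref{wh},
\[
\sup_{Q_{s-4r}}h\le(1-cr^{(n+2)\nu})\sup_{Q_s}h .
\]
Apply this $\lceil6c^{-1}r^{-(n+3)\nu}\rceil$ times. The supremum drops to at most $\exp(-6r^{-\nu})\le\lambda(r/2)^3$. Since $(n+3)\nu=1/2$, the radius drops by at most $C_1\sqrt r$.

\emph{Step 3.} Put $r_j=2^{-j}$ and $\lambda_j=\lambda(r_j)$. Fix $j_0$ so large that $C_1\sum_{j\ge j_0}\sqrt{r_j}<R/2$ and $\lambda_{j_0}^2\le1/(2C_0)$. Put $R_{j_0}=R$, and choose $s_{j_0}$ so large that $d(u,\mathcal K_{s_{j_0}})\le\lambda_{j_0}^3$ on $Q_R$. Define
\[
R_{j+1}=R_j-C_1\sqrt{r_j},\qquad s_{j+1}=s_j\exp(4C_0\lambda_j).
\]
We claim that $d(u,\mathcal K_{s_j})\le\lambda_j^3$ on $Q_{R_j}$ for all $j\ge j_0$. Assume this for $j$. On $G_{r_j}\cap Q_{R_j}$, inequality \eqref{move} gives $\ell_\beta\circ u\le s_{j+1}$. So $h=d(u,\mathcal K_{s_{j+1}})$, which is a subsolution by \eqref{subsol}, vanishes on that set. Step 2 gives the claim for $j+1$.

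The numbers $s_j$ have a finite limit $s$, and therefore $P=u(\zeta_0)\in\mathcal K_s$. This is impossible, since $\ell_\beta(P)=\infty$.
\end{proof}

\section{Harmonic Maps into $\Tb$}\label{sec:ell}

In this section $A$ has a modulus $\omega$ satisfying \eqref{osgood}.

\subsection{Reduction to the Model Space}
We first separate the part of the map that is transverse to $\{\ell_\alpha=0\}$. This plays the role of the singular component in \cite{DM,Sun}.

\begin{lemma}\label{model}
Let $B$ be a ball and $u:\overline B\to\T\cap\{\ell_\alpha\le1\}$ a harmonic map with $|du|\le\Lambda$. Write $f$ for $\ell_\alpha^{1/2}\circ u$. There is a function $\phi$ such that $v=(f,\phi):B\to\ms$ satisfies
\begin{equation}\label{almost}
|dv|\le C,\qquad|\tau(v)|\le Cf
\end{equation}
weakly. The constant depends only on $\Lambda$, $B$ and $A$.
\end{lemma}

\begin{proof}
By \eqref{hess}, the tensor $\nabla(\ell_\alpha^{-3/2}\vartheta)$ is symmetric up to $O(1)$, and $\nabla(\ell_\alpha^{3/2}\vartheta)$ is antisymmetric up to $O(\ell_\alpha^3)$. So $b=u^*\vartheta$ satisfies, weakly,
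\[
d(f^{-3}b)=O(1),\quad\dv(f^3Ab)=O(f^6),\quad\dv(A\nabla f)=\frac3fA(b,b)+O(f^3).
\]
The bounded closed form $d(f^{-3}b)$ has a primitive that is bounded in every $W^{1,p}$ with $1<p<\infty$ \cite{IL}, and hence in $C^{0,\gamma}$. Subtract a gradient, using the Schauder estimate in divergence form \cite[Section 8.11]{GT}. We obtain a primitive $\xi$ with $\dv(A\xi)=0$ and $|\xi|\le C$.

Define $\phi$ by $d\phi=f^{-3}b-\xi$. Then $|dv|\le C$. In an orthonormal frame of $\ms$, the components of $\tau(v)$ are
\begin{align*}
\dv(A\nabla f)-3f^5A(d\phi,d\phi)&=6f^2A(b,\xi)+O(f^3),\\
f^{-3}\dv(f^6A\nabla\phi)&=-6f^2A(df,\xi)+O(f^3).
\end{align*}
Both are $O(f)$.
\end{proof}

We record two consequences of \eqref{almost}, where $e$ now denotes the energy density of $v$. First,
\begin{equation}\label{lap}
e-Cf^2\le\tfrac12\dv(A\nabla f^2)\le3e+Cf^2 .
\end{equation}
Second, Lemma \ref{freeze} applies to $v$ with $F=Cf$ on every interior ball. Indeed, $v$ and $v'$ take values in a compact convex subset of $\ms$. The energy is convex along the geodesic homotopy from $v$ to $v'$, and its initial derivative is at least $-2\int|\tau(v)|\,d(v,v')$.

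\subsection{The Frequency}

\begin{lemma}\label{freq}
Let $v=(f,\phi):B_{2R}(0)\to\ms$ satisfy \eqref{almost}, with $f\le1$ and $A(0)=\Id$. Assume $R$ is small in terms of the modulus of $A$, and $\int_{B_{R/2}}f^2\ge c_0>0$. Then $\sup_{B_r}f\ge cr^m$ for all $r\le R$. The constants $c,m>0$ depend only on $n$, $c_0$, $R$, the modulus of $A$ and the constant in \eqref{almost}.
\end{lemma}

\begin{proof}
Put $\eta=r^2-|x|^2$, $\mu=A(x,x)/|x|^2$ and $S=S_v$. With integrals over $B_r$, define
\[
I=\int\mu f^2\eta,\quad E=\int e\,\eta^2,\quad D=4\int\eta fA(x,\nabla f),\quad N=1+\frac EI .
\]
Testing \eqref{lap} with $\eta^2$ gives
\begin{equation}\label{DE}
E-Cr^2I\le D\le3E+Cr^2I .
\end{equation}
From $\int\dv(\eta f^2x)=0$ we get $r^2\int f^2\le CI+C(r^2\int f^2)^{1/2}E^{1/2}$. Hence
\begin{equation}\label{hardy}
r^2\int f^2\le CNI,\qquad rI'=2r^2\int\mu f^2\le CNI .
\end{equation}

Fix $r$, and put $\delta=r/N$ and $\epsilon=\omega(\delta)$. By concavity, $\omega(s)\le\epsilon(1+s/\delta)$ for all $s$. Mollify $A$ at scale $\delta$ and add a constant. This gives a matrix $\tilde A$ with
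\[
\tilde A(0)=\Id,\qquad|\tilde A-A|\le C\epsilon,\qquad|\nabla\tilde A|\le C\epsilon/\delta .
\]

\emph{The derivative of $I$.} We have $rI'=2I+2\int A(x,x)f^2$. Replace $A$ by $\tilde A$ and use $\int\dv(\eta f^2\tilde Ax)=0$. Note that $\dv(\tilde Ax)=n\mu+O(\epsilon N)$. Estimating the errors with \eqref{hardy}, we obtain
\begin{equation}\label{Iprime}
rI'=(n+2)I+\tfrac12D+O(\epsilon NI).
\end{equation}

\emph{The derivative of $E$.} We have $rE'=4r^2\int e\eta=4E+4\int e\eta|x|^2$. Let $Y=|x|^2\tilde Ax/\tilde A(x,x)$ and $X=\eta^2Y$. Then
\[
Y\cdot x=|x|^2,\qquad\nabla Y=\Id+O(\epsilon N),\qquad Y=Ax/\mu+O(\epsilon r).
\]
So the stress tensor $\mathsf T$ of $v$ satisfies
\begin{equation}\label{poho}
\int\mathsf T^i_k\partial_iX^k=(2-n)E+4\int e\eta|x|^2-8\int\eta\frac{S(Ax,Ax)}\mu+O\big(\epsilon(NE+rE')\big).
\end{equation}

To bound the left side, take a Whitney cover of $B_r$ by balls $B_j$ of bounded overlap, whose radii $s_j$ are comparable to their distances from $\partial B_r$. Take a subordinate partition of unity with $|\nabla\chi_j|\le C/s_j$. On $B_j$, freeze $A$ at the center, and let $\mathsf T_j$ be the stress tensor of the harmonic replacement of $v$. By (H3), $\int\mathsf T_j\cdot\nabla(\chi_jX)=0$. By Lemma \ref{freeze},
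\[
\|\mathsf T-\mathsf T_j\|_{L^1(B_j)}\le C\omega(s_j)\int_{B_j}(e+f^2).
\]
On $B_j$ the function $\eta$ is comparable to $rs_j$. Therefore
\[
\omega(s_j)\sup|\nabla(\chi_jX)|\le C\omega(s_j)\,\eta^2\Big(\frac r{s_j}+\epsilon N\Big)\le C\epsilon(r^2\eta+N\eta^2)\quad\text{on }B_j .
\]
Summing over $j$, the left side of \eqref{poho} is $O(\epsilon(rE'+N^2I))$. Cauchy--Schwarz gives $D^2\le16I\int\eta S(Ax,Ax)/\mu$. Hence
\[
(1+C\epsilon)\,rE'\ge(n+2)E+\frac{D^2}{2I}-C\epsilon N^2I .
\]
The first two terms on the right are $O(N^2I)$, so the factor $1+C\epsilon$ can be dropped after enlarging $C$.

\emph{The differential inequality.} Combine this with \eqref{Iprime} and \eqref{DE}, and use $r\le\epsilon N$. We get
\[
rN'\ge\frac{D(D-E)}{2I^2}-C\epsilon N^2\ge-C\epsilon N^2 .
\]
In terms of the nonincreasing function $\psi(s)=\omega(s)/s\ge1$, this says $(\log N)'\ge-C\psi(r/N)$.

Choose $p>1$ with $p(1-\gamma)<1$, and let $q$ be the conjugate exponent. Since $r/N\ge\min(r^p,N^{-q})$, we have $\psi(r/N)\le\psi(r^p)\psi(N^{-q})$. Thus
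\[
\frac d{dr}\int_{N(r)^{-q}}^1\frac{ds}{\omega(s)}\ge-C\psi(r^p)\ge-Cr^{-p(1-\gamma)} .
\]
The right side is integrable, and $N(R)\le C(1+1/c_0)$. So the integral on the left is bounded for $r\le R$. By \eqref{osgood}, $N$ is bounded. Integrating the second inequality in \eqref{hardy} gives $I(r)\ge cr^{2m}$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix a curve $\alpha$, and let $U$ be the open set $\{\ell_\alpha\circ u>0\}$. Suppose $x_0\in\partial U$. On a small ball about $x_0$, take the approximations $u_k$ of Section \ref{approx} and apply Lemma \ref{model}. The constants do not depend on $k$.

Apply Lemma \ref{freq} at each center $x$ near $x_0$, after a linear change of variables making $A(x)=\Id$. Every ball about $x_0$ meets $U$, so one $R$ and one $c_0$ serve for all these centers and all large $k$. Letting $k\to\infty$, we get $\sup_{B_r(x)}\ell_\alpha^{1/2}\circ u\ge cr^m$ for all $x$ near $x_0$ and all small $r$. This implies \eqref{slow}, and Theorem \ref{key} gives $x_0\in U$, a contradiction.

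So each $\ell_\alpha\circ u$ is everywhere positive or identically zero. A stratum is determined by which lengths vanish on it, and the theorem follows. \qed

\section{Heat Flows into $\Tb$}\label{sec:par}

\subsection{Three Identities}
Let $u$ be a smooth solution in $\T\cap\{\ell_\alpha\le1\}$ with $|du|+|\partial_tu|\le\Lambda$, and write $f=\ell_\alpha^{1/2}\circ u$. Pull back the complex form $d\ell_\alpha^{1/2}+i\vartheta$ to space-time. Call its spatial part $\theta=df+ib$ and its time component $\theta_0$. In this section, put
\[
S=\re(\theta\otimes\bar\theta),\qquad e=|\theta|^2,\qquad Z=\re(\bar\theta_0\theta).
\]
Let $\mathcal D=\nabla+3if^{-1}u^*\vartheta$. By \eqref{hess} and the equation,
\[
\mathcal D_j\theta_k-\mathcal D_k\theta_j=O(f^3),\quad
\mathcal D_t\theta_j-\mathcal D_j\theta_0=O(f^3),\quad
\mathcal D^j\theta_j=\theta_0+O(f^3).
\]
The connection $\mathcal D$ is unitary, so it may be used to differentiate $S$, $e$ and $Z$. We obtain
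\begin{align}
\tfrac12(\Delta-\partial_t)f^2&=|df|^2+3|b|^2+O(f^2),\label{p1}\\
\dv\big(S-\tfrac12eg\big)&=Z+O(f^2),\label{p2}\\
\partial_te&=2\dv Z-2|\theta_0|^2+O(f^2),\label{p3}
\end{align}
with constants depending only on $\Lambda$.

\subsection{Proof of Theorem \ref{slice}}
Let $\zeta_0=(x_0,t_0)$, where $x_0$ is a boundary point of $\{\ell_\alpha(u(\cdot,t_0))>0\}$. As before, it suffices to verify \eqref{slow}.

Put $\kappa=\nu/4$. Choose $R$ so small that on $Q_{3R}(\zeta_0)$ the map $u$ is a uniform limit of smooth solutions $u_k$ with $\ell_\alpha\le1$. We also require that, for $x\in B_R(x_0)$, the function $G=s^{-n/2}\exp(-d(x,\cdot)^2/4s)$ satisfies on $B_R(x)$
\[
|(\partial_s-\Delta)G|\le\frac\kappa{5s}G,\qquad\Big|\nabla^2\log G+\frac g{2s}\Big|\le\frac\kappa{5s}.
\]
Fix $k$ and $\zeta=(x,t)\in Q_R(\zeta_0)$. Let $V=\nabla\log G$, and let $\chi$ be a cutoff supported in $B_R(x)$ and equal to $1$ on $B_{R/2}(x)$. For the map $u_k$ at time $t-s$, define
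\[
I=\int f^2\chi G,\quad E=\int e\chi G,\quad D=-\int f\re(\theta_0+\theta(V))\chi G,\quad N=1+\frac{sE}I .
\]
Primes denote $d/ds$. Constants do not depend on $k$ or $\zeta$.

Suppose that $s$ is small and
\begin{equation}\label{floor}
I(s)\ge e^{-R^2/20s}.
\end{equation}
Then every term containing a derivative of $\chi$ is $O(I)$. From \eqref{p1} and integration by parts,
\begin{equation}\label{pI}
E-CI\le D\le3E+CI,\qquad|I'-2D|\le\Big(\frac\kappa{5s}+C\Big)I .
\end{equation}
Test \eqref{p2} with $\chi\nabla G$, and use $\nabla^2G=(V\otimes V+\nabla^2\log G)G$. This gives
\[
\int e\chi\Delta G\ge2\int\big(|\theta(V)|^2+Z(V)\big)\chi G-\frac{1+2\kappa/5}sE-\frac CsI .
\]
By \eqref{p3}, $-\int\partial_te\,\chi G=2\int(Z(V)+|\theta_0|^2)\chi G+O(I)$. Adding these,
\[
E'\ge2\int|\theta_0+\theta(V)|^2\chi G-\frac{1+3\kappa/5}sE-\frac CsI .
\]
The integral is at least $D^2/I$. With \eqref{pI} we obtain, for small $s$,
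\begin{equation}\label{pN}
N'\ge\frac{2sD(D-E)}{I^2}-\Big(\frac{4\kappa}{5s}+C\Big)N\ge-\frac\kappa sN,
\qquad2N-3\le\frac{sI'}I\le6N .
\end{equation}

Put $\delta=\kappa R^2/300$. There is a point $x_1$ within $\sqrt\delta/2$ of $x_0$ at which $\ell_\alpha(u(x_1,t_0))>0$. By continuity, $I(s)\ge e^{-\delta/s}$ for all small $s$, all large $k$ and all $\zeta$ in a small cylinder at $\zeta_0$. In particular \eqref{floor} holds there. Also $I\le C$.

Fix a small $s_1$, and integrate the lower bound for $sI'/I$ over $[s_1/2,s_1]$. We find $s_2$ in this interval with $N(s_2)\le2\delta/s_2$. For $s\le s_2$, \eqref{pN} then gives
\[
N(s)\le\frac{2\delta}{s_2}\Big(\frac{s_2}s\Big)^\kappa,\qquad
\log I(s)\ge-\frac{13\delta}{\kappa s_2}\Big(\frac{s_2}s\Big)^\kappa .
\]
Thus $I(s)\ge\exp(-Cs^{-\kappa})$, uniformly in $k$ and $\zeta$. Since $I(r^3)\le C\sup_{Q_r(\zeta)}f^2+e^{-c/r}$ and $3\kappa<\nu$, condition \eqref{slow} follows on letting $k\to\infty$. \qed

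\subsection{Proof of Theorem \ref{global}}
We begin with backward uniqueness, using the logarithmic convexity method of Agmon and Nirenberg \cite{AN}.

\begin{lemma}\label{back}
Let $u:\widetilde M\times(0,T]\to\Tb$ be a locally uniform limit of smooth equivariant solutions in $\T$. If $\ell_\alpha\circ u$ vanishes identically at time $T$, then it vanishes at all times.
\end{lemma}

\begin{proof}
The orbit of $\alpha$ under $\pi_1(M)$ consists of curves pinched at a single point of $\Tb$, so it is finite. After passing to a finite cover, $\ell_\alpha\circ u$ is a function on $M\times(0,T]$.

Let $T'$ be the infimum of the times $t$ such that this function vanishes on $M\times[t,T]$, and suppose $T'>0$. Choose $t_1<T'$ such that the function is less than $1/2$ on $M\times[t_1,T']$ and is not identically zero at time $t_1$.

For an approximating solution, put $I=\int_Mf^2$, $E=\int_Me$ and $D=-\frac12\partial_tI$. By \eqref{p1}, $E-CI\le D\le3E+CI$. By \eqref{p3} and Cauchy--Schwarz, $\partial_tE\le-2D^2/I+CI$. Hence
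\[
\partial_t(E/I)\le C(1+E/I),\qquad\partial_t\log I\ge-C(1+E/I).
\]
So $I(T')\ge I(t_1)\exp(-C-C/I(t_1))$. In the limit $I(T')>0$, a contradiction.
\end{proof}

\emph{Proof of (a).} Suppose the maximal existence time $T$ is finite. By the maximum principle, $|\partial_tu|$ is bounded, so $u$ extends continuously to time $T$ with values in $\Tb$. The extension is the uniform limit of the time translates $u(\cdot,t-1/k)$. By Theorem \ref{slice} and Lemma \ref{back}, $u(\widetilde M,T)\subset\T$. So on a fundamental domain the solution stays in a compact subset of $\T$, and it continues past $T$. This is a contradiction.

\emph{Proof of (b).} The closure of $\T(\sigma)$ is convex and invariant, and it contains almost every value of $u_0$. Projection onto it increases neither energy nor distance. So Mayer's flow agrees with the flow computed in this closure. By (W1), we may therefore assume $\sigma=\emptyset$.

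Mayer's flow is a contraction semigroup in the $L^2$ distance $d_2$. It is characterized by the inequality
\[
\frac d{dt}d_2^2(u_t,v)\le E(v)-E(u_t)
\]
for all equivariant $v$ of finite energy (see \cite{May} and \cite[Section 1.1]{ZZ}). The classical solutions in (a) satisfy this inequality. If $d(u_t,v)$ is bounded, the geodesic homotopy from $u_t$ to $v$ starts inside $\T$, and the inequality follows from convexity of the energy and the first variation formulas. The general case follows by truncating $d(u_t,v)$. So the classical solutions are Mayer flows.

Smooth equivariant maps into $\T$ exist because $\T$ is contractible. They are dense in $L^2$: approximate by a simple $\T$-valued map on a fundamental domain, and join it to a fixed smooth equivariant map along geodesics, using cutoff functions. Take such maps converging to $u_0$, and let $u_k$ be their classical flows. The functions $d^2(u_k,u_l)$ are subsolutions on $M$. Hence $u_k$ converges to Mayer's flow $u$ uniformly for $t$ bounded away from $0$.

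Suppose $\ell_\alpha\circ u$ vanishes at some point with $t>0$. By Theorem \ref{slice} and Lemma \ref{back}, it vanishes identically at all earlier positive times. Then $\ell_\alpha\circ u_0=0$ almost everywhere, contrary to $\sigma=\emptyset$. So $u$ takes values in $\T$. There it is a locally uniform limit of smooth solutions with bounded derivatives, and hence it is a smooth solution. \qed

\section{A Harmonic Map that Meets Two Strata}\label{sec:ex}

Now suppose \eqref{osgood} fails. It suffices to treat $n=3$, since we can take products with a Euclidean factor. In dimension three, every positive symmetric matrix $A$ comes from a metric, namely $g=(\det A)A^{-1}$. By (W1), we may also replace $\Tb$ by the closure of a stratum of complex dimension one.

Let $P$ be a boundary point, take $W$ from Lemma \ref{grad}, and write $|p|=d(p,P)$. Thus $W\setminus\{P\}\subset\T$. Let $2\rho_0$ be the radius of $W$, taken small. Form the NPC space
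\[
\mathbf Y=W\vee\mathbf I,\qquad\mathbf I=[-\rho_0,\rho_0],
\]
by identifying $0\in\mathbf I$ with $P$. Real functions with values in $\mathbf I$ are regarded as maps to $\mathbf Y$.

Let $\Box_L=[-L,L]^3$, with coordinates $(x,y,z)$. Harmonic maps on $\Box_L$ are assumed continuous and of finite energy. Put
\[
\|B\|_\omega=\sup|B|+\sup_{p\ne q}\frac{|B(p)-B(q)|}{\omega(|p-q|)} .
\]
All coefficient matrices below are symmetric, with $\|A-\Id\|_\omega\le1/2$.

\subsection{Three Tools}
The first tool joins two solutions by changing the coefficients. Let $w_0,w_1$ be smooth solutions of $\dv(A\nabla w)=0$, with $A$ constant, on a slab $[-L,L]^2\times[z_0,z_1]$. Let $\chi(z)$ be smooth, equal to $0$ near $z_0$ and to $1$ near $z_1$. Put $w=w_0+\chi(w_1-w_0)$, and suppose that $\xi=\nabla w$ never vanishes. Define
\begin{equation}\label{glue}
X=-\Big(\int_0^x\dv(A\nabla w)\,dx'\Big)e_1,\qquad
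B=\frac{X\otimes\xi+\xi\otimes X}{|\xi|^2}-\frac{(X\cdot\xi)\,\xi\otimes\xi}{|\xi|^4}.
\end{equation}
Then $B\xi=X$, so $\dv((A+B)\nabla w)=0$. The matrix $B$ vanishes near the top and bottom of the slab. For fixed $\chi$ and $w_1$ with $\nabla w_1\ne0$, it tends to $0$ in $C^1$ as $w_0\to w_1$ in $C^2$.

The other two tools are proved in the appendices.

\begin{lemma}\label{block}
For every $\delta>0$ there are $k>0$, a matrix $A_*$ and a $C^1$ weak solution $w_*$ of $\dv(A_*\nabla w_*)=0$ on $[-2,2]^2\times\R$ such that:
\begin{itemize}
\item $\|A_*-\Id\|_\omega\le\delta$, and $A_*=\Id$ outside $\{0\le z\le\delta\}$;
\item $w_*=e^{-kz}\cos kx$ for $z\le0$, and $w_*=0$ for $z\ge\delta$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{wedge}
Let $v:\Box_L\to\mathbf Y$ be $A$-harmonic, and let $L'<L$ and $\eta>0$. There are an $A$-harmonic map $u:\Box_{L'}\to W$ and a $1$-Lipschitz map $\Phi:\mathbf Y\to W$ with $d(u,\Phi\circ v)\le\eta$. The map $\Phi$ is the identity on $W$ and preserves the distance to $P$.
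\end{lemma}

\subsection{The Inductive Step}
A $W$-valued harmonic map that is very close to $P$ on a half-space can be perturbed to a $\mathbf Y$-valued one that equals $P$ on a smaller half-space.

\begin{lemma}\label{step}
Let $1<L'<L\le2$, $0<\delta<\rho_0$ and $0\le z_0<1-7\delta$. There is $\eta>0$, depending only on these numbers, with the following property. Let $u:\Box_L\to W$ be $A$-harmonic, with $A=\Id$ and $|u|\le\eta$ on $\{z\ge z_0\}$. Then there are $A'$ and an $A'$-harmonic map $v:\Box_{L'}\to\mathbf Y$ such that
\[
\|A'-A\|_\omega\le2\delta,\qquad d(v,u)\le\delta,
\]
and $A'=\Id$ and $v=P$ on $\{z\ge z_0+7\delta\}$.
\end{lemma}

\begin{proof}
Measure $z$ from $z_0$, and let $\Pi_j=\Box_L\cap\{j\delta\le z\le(j+1)\delta\}$. Translate the pair $A_*,w_*$ of Lemma \ref{block} so that its transition takes place in $\Pi_6$. Let $\epsilon>0$ be small, to be fixed below.

The set $\Pi_0\cup\Pi_2\cup\Pi_4$ has connected complement in $\R^3$. By Walsh's theorem \cite{Wa}, a function harmonic near such a compact set is a uniform limit on it of harmonic polynomials. So there is a harmonic polynomial $w$ with
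\[
|w|\le\epsilon\text{ on }\Pi_0,\qquad|w-1|\le\epsilon\text{ on }\Pi_2,\qquad|w-w_*|\le\epsilon\text{ on }\Pi_4 .
\]
Choose $a>0$ with $a(1+|w|+|w_*|)\le\delta/10$ on $\Box_L$, and put $\eta=a\epsilon$.

Consider the map equal to $u$ on $\{z\le0\}$, equal to $aw$ on $\{z\ge\delta\}$, and given by geodesic interpolation on $\Pi_0$. Let $v_0$ be the $A$-harmonic map to $\mathbf Y$ with its boundary values. By (H2), $d(v_0,u)\le\delta/5$.

We claim that
\[
m:=\sup_{z\ge0}d(v_0,aw)\le24\eta/\delta .
\]
Note that $d(u,aw)\le2\eta$ on $\Pi_0$. On $\{z>0\}$, the function $d^2(v_0,aw)$ is subharmonic for the Euclidean metric. By the maximum principle it is at most $4\eta^2+m^2(1-z/2)$. So $d(v_0,u)\le4\eta+m(1-\delta/4)$ on $\{z=\delta\}$. The maximum principle for $d^2(v_0,u)$ extends this bound to $\{z\le\delta\}$. Therefore $d(v_0,aw)\le6\eta+m(1-\delta/4)$ on $\{z=0\}$, and hence on $\{z\ge0\}$. The claim follows.

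For small $\epsilon$, the claim shows that $v_0$ maps $\Pi_2$ into the positive half of $\mathbf I$. Thus on $\{z\ge2\delta\}$ the map $v_0$ has all its boundary values in $\mathbf I$. By (H1), it is a real harmonic function there.

On $\Pi_4$ we have $|v_0/a-w_*|\le25\epsilon/\delta$. By interior estimates, $v_0/a-w_*$ is $O(\epsilon)$ in $C^2$ on the middle third of $\Pi_4\cap\Box_{L'}$. Also $\nabla w_*\ne0$ there. Join $v_0/a$ to $w_*$ on that slab by \eqref{glue}, and fix $\epsilon$ so small that $\|B\|_\omega\le\delta$.

Let $v$ be $v_0$ below the slab, $a$ times the joined function on it, and $aw_*$ above it. Let $A'=A+B+(A_*-\Id)$. Then $v$ is locally $A'$-harmonic, and it has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Apply Lemma \ref{block} with a small $\delta_0$. Put $A_1=A_*$, $z_1=\delta_0$ and $v_1=aw_*$, where $a>0$ is so small that $v_1(\Box_2)\subset\mathbf I$. Then $|v_1(0)|=a$. Choose $\delta_j>0$ with $\sum_{j\ge1}\delta_j<\min(\delta_0,a/4)$, and put $z_{j+1}=z_j+7\delta_j$. Choose also
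\[
2=L_1>L_1'>L_2>L_2'>\dots>1 .
\]

Suppose $v_j:\Box_{L_j}\to\mathbf Y$ is $A_j$-harmonic, with $A_j=\Id$ and $v_j=P$ on $\{z\ge z_j\}$. Let $\eta_j$ be the constant of Lemma \ref{step} for $L_j',L_{j+1},\delta_j,z_j$. Lemma \ref{wedge} gives an $A_j$-harmonic map $u_j:\Box_{L_j'}\to W$ with
\[
d(u_j,\Phi_j\circ v_j)\le\min(\eta_j,\delta_j).
\]
Lemma \ref{step}, applied to $u_j$, gives $A_{j+1}$ and $v_{j+1}$.

Since $\Phi_{j+1}$ is $1$-Lipschitz and fixes $W$, we have $d(u_{j+1},u_j)\le\delta_{j+1}+\delta_j$. So on $\Box_1$ the maps $u_j$ converge uniformly to a map $u$, which is locally Lipschitz by Lemma \ref{lip}. The matrices $A_j$ converge in $\|\cdot\|_\omega$ to a matrix $A$ with $\|A-\Id\|_\omega\le3\delta_0$.

The map $u$ is $A$-harmonic. To see this, let $\hat u_j$ be the $A_j$-harmonic map on an interior ball with the boundary values of $u$. By (H2), $\hat u_j\to u$ uniformly. The maps $\hat u_j$ form a minimizing sequence for $E_A$, so by (H1) they converge to the minimizer.

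Finally, $u=P$ on $\{z\ge8\delta_0\}$, while $|u(0)|\ge a-2\sum_{j\ge1}\delta_j>0$. So $u(0)$ and $P$ lie in different strata. \qed

\section{Appendix I: A Solution that Vanishes on a Half-Space}

We prove Lemma \ref{block} by the method of \cite{Pl,Mi,Man}. Fix a small $\epsilon>0$ and then a large $k_1$. Define
\[
l_j=k_j^{-1/3},\qquad k_{j+1}=k_j(1+\epsilon\,\omega(l_j)).
\]
Then $l_j\to0$ and $l_j-l_{j+1}\ge c\epsilon\,l_j\omega(l_j)$. Therefore
\[
\sum_jl_j\le\frac C\epsilon\int_0^{l_1}\frac{ds}{\omega(s)} .
\]
Since \eqref{osgood} fails, this is less than $\delta/5$ for large $k_1$.

Stack layers of thickness $5l_j$, starting at $z=0$. In the $j$th layer we pass from a multiple of $e^{-k_jz}\cos k_jx$ to a multiple of $e^{-k_{j+1}z}\cos k_{j+1}y$. The roles of $x$ and $y$ are exchanged from one layer to the next. Measure $z$ from the bottom of the layer.

Let $\kappa(z)\ge k_j$ be equal to $k_j$ near both ends of the layer and to $2k_{j+1}-k_j$ on $[l_j,4l_j]$. Choose it with $|\kappa^{(i)}|\le C(k_{j+1}-k_j)l_j^{-i}$ for $i=1,2$. Put
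\[
a=(\kappa^2-\kappa')/k_j^2,\qquad A=\operatorname{diag}(a,1,1).
\]
Then $|a-1|+l_j|a'|\le C\epsilon\,\omega(l_j)$, so $\|a-1\|_\omega\le C\epsilon$ by concavity. Both
\[
p=c_j\exp\Big(-\int_0^z\kappa\Big)\cos k_jx\qquad\text{and}\qquad q=c_j'e^{-k_{j+1}z}\cos k_{j+1}y
\]
solve $\dv(A\nabla w)=0$. Here $c_j$ is inherited from the previous layer, with $c_1=1$. We choose $c_j'$ so that the two amplitudes agree at $z=5l_j/2$.

On $[l_j,4l_j]$, the amplitude of $q$ divided by that of $p$ grows exponentially at the rate $k_{j+1}-k_j\ge\epsilon l_j^{-2}$. So this ratio is at most $e^{-\epsilon/2l_j}$ on $[l_j,2l_j]$, and at least $e^{\epsilon/2l_j}$ on $[3l_j,4l_j]$. Use \eqref{glue} to join $p$ to $p+q$ on the first of these intervals, and $p+q$ to $q$ on the second.

At each height, the gradient of the dominant mode is at least $k_j$ times its amplitude. Derivatives cost only powers of $1/l_j$. Hence both corrections satisfy
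\[
\|B\|_{C^1}\le Cl_j^{-C}e^{-\epsilon/2l_j},
\]
which is at most $\epsilon$ when $k_1$ is large.

The resulting matrix $A_*$ equals $\Id$ near the ends of each layer. So $\|A_*-\Id\|_\omega\le C\epsilon\le\delta$. The resulting solution satisfies $|w_*|+|\nabla w_*|\le Ck_jc_j$ in the $j$th layer, and $c_{j+1}\le c_j\exp(-5k_j^{2/3})$. Thus $w_*$ and $\nabla w_*$ tend to zero at the top of the stack, and the extension by zero is a $C^1$ weak solution. \qed

\section{Appendix II: Twisting a Segment into $\Tb$}

We prove Lemma \ref{wedge}. Let $c:[0,\rho_0]\to W$ be a unit speed geodesic starting at $P$. Let $\mathsf D$ be the Dehn twist about the curve pinched at $P$. It is an isometry of $W$ fixing $P$. Define $\Phi_m:\mathbf Y\to W$ to be the identity on $W$, and put
\[
\Phi_m(\pm s)=\mathsf D^{\pm m}c(s),\qquad0\le s\le\rho_0 .
\]
This map is $1$-Lipschitz and preserves the distance to $P$. Let $u_m$ be the harmonic map on $\Box_L$ with the boundary values of $\Phi_m\circ v$. We compare energies by constructing an approximate inverse of $\Phi_m$.

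Fix a small $\epsilon>0$. By \eqref{gradbeta} and (W3),
\begin{equation}\label{neck}
\log\ell_\beta\text{ varies by at most }C(\epsilon)\text{ along any geodesic in }W\cap\{|p|\ge\epsilon/2\}.
\end{equation}
Let $B^\pm$ be the closed balls of radius $\rho_0-\epsilon$ about $o^\pm=\Phi_m(\pm\rho_0)$. They lie in $W\cap\{|p|\ge\epsilon\}$. Since $\ell_\beta(\mathsf D^mc(\rho_0))\to\infty$ as $|m|\to\infty$, \eqref{neck} has two consequences. First, $\inf_{B^\pm}\ell_\beta\to\infty$. Second, the geodesic from $o^+$ to $o^-$ passes within $\epsilon/2$ of $P$ for large $m$, so the two balls are disjoint.

Choose $s$ such that $P$ and every point of $v(\Box_L)\cap W$ lie within $\epsilon$ of $\mathcal K_s$. Let $\pr$ be the nearest point projection to $\mathcal K_s$. For large $m$ and $p\in B^\pm$, \eqref{neck} shows that the geodesic from $p$ to $\pr(p)$ passes within $\epsilon$ of $P$. All points of this geodesic have the same projection, so $|\pr(p)|\le2\epsilon$.

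Let $\varsigma:W\to W$ move each point a distance $2\epsilon$ toward $P$, stopping at $P$. It is $1$-Lipschitz by triangle comparison. Define $\Psi:W\to\mathbf Y$ by
\[
\Psi(p)=\begin{cases}
\pm\big(\rho_0-\epsilon-d(p,o^\pm)\big)\in\mathbf I,&p\in B^\pm,\\
\varsigma(\pr(p))\in W,&\text{otherwise}.
\end{cases}
\]
Both formulas give $P$ on $\partial B^\pm$. So $\Psi$ is $1$-Lipschitz, and $\Psi(P)=P$.

We check that $d(\Psi\Phi_m(p),p)\le6\epsilon$ for $p\in v(\Box_L)$. On $\mathbf I$ the displacement is at most $2\epsilon$. At points of $W$ outside $B^\pm$ it is at most $3\epsilon$. A point of $v(\Box_L)\cap B^\pm$ has $|p|\le3\epsilon$, so it moves by at most $6\epsilon$.

Let $v_\epsilon$ be the harmonic map to $\mathbf Y$ with the boundary values of $\Psi\circ\Phi_m\circ v$. By (H2), $d(v_\epsilon,v)\le6\epsilon$. By (H1),
\[
E_A(v_\epsilon)\le E_A(\Psi\circ u_m)\le E_A(u_m)\le E_A(\Phi_m\circ v)\le E_A(v).
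\]
Let $\epsilon\to0$, with $m=m(\epsilon)$ large. Lower semicontinuity gives $E_A(v_\epsilon)\to E_A(v)$. Hence $E_A(\Phi_m\circ v)-E_A(u_m)\to0$, and (H1) gives $d(u_m,\Phi_m\circ v)\to0$ in $L^2$. By Lemma \ref{lip}, the convergence is uniform on $\Box_{L'}$. \qed

\end{document}
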